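\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}{Question}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\upshape(\alph*)}

\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sb}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\CC}{\mathbf{C}}
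\newcommand{\mods}{\operatorname{\mathsf{mod}}}
\newcommand{\tors}{\operatorname{\mathsf{tors}}}
\newcommand{\Filt}{\operatorname{\mathsf{Filt}}}
\newcommand{\cone}{\operatorname{\mathsf{cone}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}

\title{Picture Groups Act Properly on CAT(0) Cube Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The picture space of a $\tau$-tilting finite algebra is a cube complex. It is nonpositively curved only when completability of semibrick pairs is a pairwise condition, and this often fails. We show that the failure can always be repaired by adding cubes. We extend mutation from semibrick pairs to collections of 2-term complexes and prove that every mutation class is a finite lattice. It follows that these collections glue to a nonpositively curved cube complex which deformation retracts onto the picture space. This answers a question of Hanson and Igusa, and shows that the picture group of every $\tau$-tilting finite algebra acts freely and properly on a CAT(0) cube complex. The action can be made cocompact for gentle, silting-discrete, preprojective and cluster-tilted algebras, so their picture groups are CAT(0) groups. As applications, all picture groups of $\tau$-tilting finite algebras have the Haagerup property, and wide subcategories give undistorted subgroups which are closed under intersection.
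\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This paper concerns the geometry of the \emph{picture group} $G(\Lambda)$ of a $\tau$-tilting finite algebra $\Lambda$. The group has a generator for each brick and a relation for each polygon in the lattice of torsion classes. It originates in work of Loday \cite{Lod00}, was defined for Dynkin quivers by Igusa, Todorov and Weyman \cite{ITW16}, and was defined in the present generality by Hanson and Igusa \cite{HI21b}. It is the fundamental group of the \emph{picture space} $\B\W(\Lambda)$, which is the classifying space of the $\tau$-cluster morphism category \cite{IT17,BM21}.

The picture space is a cube complex. Since \cite{Igu14}, the main approach to it has been to show that it is nonpositively curved, so that $G(\Lambda)$ acts on a CAT(0) cube complex. This works for representation finite hereditary algebras \cite{IT22}, and for Nakayama and Nakayama-like algebras \cite{HI21b,HI21a}. The criterion used in these papers has two nontrivial hypotheses. One of them, the existence of a faithful group functor, is now known over every perfect field \cite{BHK25,Bor26}. The other is the \emph{pairwise 2-simple minded compatibility property}, which says that the link of the base vertex is a flag complex. Hanson and Igusa \cite{HI21a} discovered that this property fails for a gentle algebra without loops or 2-cycles as soon as the quiver has a vertex of degree three. Barnard and Hanson \cite{BH22} showed that it fails for every Dynkin preprojective algebra of rank at least four.

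For such algebras the picture space is not nonpositively curved. According to the recent account \cite{Bor26}, even asphericity had been established only in nonpositively curved cases. Starting from a cluster-tilted algebra of type $A_4$, Hanson and Igusa asked whether $\B\W(\Lambda)$ is still a $K(G(\Lambda),1)$, or can be turned into a cube complex which is one by adding, deleting or pasting cells \cite[Question 1]{HI21a}.

We show that adding cells always suffices, that it can be done without changing the homotopy type, and that the result is nonpositively curved. Thus the action on a CAT(0) cube complex, which the pairwise property was meant to supply, exists for every $\tau$-tilting finite algebra. The starting point is the algorithm of \cite{HI21a}, which mutates a semibrick pair and rejects it when it produces a complex with two nonzero cohomology modules. We keep these complexes and use them as new edges, but we never mutate at them. The enlarged family of collections is defined by pairwise conditions, and its mutation classes remain finite.

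\subsection*{Notation and Terminology}
Throughout, $K$ is a field and $\Lambda$ is a nonzero finite dimensional $\tau$-tilting finite $K$-algebra. Modules are finitely generated and form the category $\mods\Lambda$. A \emph{brick} is a module whose endomorphism ring is a division ring, and a \emph{semibrick} is a set of pairwise Hom-orthogonal bricks. Objects are considered up to isomorphism.

We fix a Hom-finite $K$-linear triangulated category $\D$ with a bounded $t$-structure whose heart is $\mods\Lambda$. The main example is $\D^b(\mods\Lambda)$; other choices are needed only in Corollary \ref{cor:families} and Theorem \ref{thm:wide}. We write $\Hom^i(X,Y)=\Hom(X,Y[i])$, and $\hom^i(X,Y)$ for its dimension. The objects with cohomology in degrees $-1$ and $0$ form an extension closed subcategory $\D^{[-1,0]}$. The extension closure of a set of objects $\X$ is $\Filt\X$.

The category $\D^{\mathrm{op}}$, with the heart $(\mods\Lambda)[1]$, satisfies the same assumptions. It has the same subcategory $\D^{[-1,0]}$, with the roles of modules and shifted modules exchanged. The word \emph{dually} refers to this symmetry.

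\subsection*{Organization and Main Results}
Section \ref{sec:background} states the known results on torsion classes and cube complexes that we use. In Section \ref{sec:mutation}, we consider \emph{semibrick complexes}, which are the pre-simple minded collections lying in $\D^{[-1,0]}$. We mutate them to the left at modules and to the right at shifted modules. The resulting classes behave like lattices of torsion classes.

\begin{mainthm}[Theorem \ref{thm:lattice}]
Every mutation class of semibrick complexes, ordered by mutation, is a finite lattice.
\end{mainthm}

In Section \ref{sec:cubes}, we take one cube for each semibrick complex and glue these cubes by mutation. Gromov's link condition reduces to the fact that pairwise intersecting intervals in a lattice have a common element. This gives the central result of the paper.

\begin{mainthm}[Theorems \ref{thm:npc}, \ref{thm:retract} and \ref{thm:proper}]\label{main:B}
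Let $\Lambda$ be any $\tau$-tilting finite algebra over any field. Then $\B\W(\Lambda)$ is a subcomplex and a deformation retract of a nonpositively curved cube complex. The group $G(\Lambda)$ acts freely on the universal cover, which is a CAT(0) cube complex, and the orbit map is a quasi-isometric embedding for the combinatorial metric.
\end{mainthm}

We do not prove that this complex can always be chosen finite, or even finite dimensional. Section \ref{sec:finite} gives two criteria for finiteness. They cover the gentle, cluster-tilted and preprojective counterexamples to the pairwise property mentioned above.

\begin{mainthm}[Proposition \ref{prop:finite}, Theorem \ref{thm:tame} and Corollary \ref{cor:families}]\label{main:C}
The complex in Theorem \ref{main:B} can be chosen finite under either of the following hypotheses.
\begin{enumerate}
\item The algebra $\End(T)$ is $\tau$-tilting finite for every 2-term silting complex $T$.
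\item The field $K$ is algebraically closed, $\Lambda$ is representation finite, and no such $\End(T)$ is wild.
\end{enumerate}
It can be chosen finite for all silting-discrete algebras and all $\tau$-tilting finite gentle algebras. If $K$ is algebraically closed, the same holds for preprojective and cluster-tilted algebras of Dynkin type. In all of these cases, $G(\Lambda)$ is a CAT(0) group.
\end{mainthm}

Section \ref{sec:application} gives consequences which do not need cocompactness.

\begin{mainthm}[Corollary \ref{cor:haagerup} and Theorem \ref{thm:wide}]
Let $\Lambda$ be any $\tau$-tilting finite algebra.
\begin{enumerate}
\item The group $G(\Lambda)$ has the Haagerup property, and $\B\W(\Lambda)$ is a $K(G(\Lambda),1)$.
\item The picture group $G(W)$ of each wide subcategory $W$ is an undistorted subgroup of $G(\Lambda)$, and $G(W)\cap G(W')=G(W\cap W')$.
\end{enumerate}
\end{mainthm}

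Several ingredients have precedents. The mutation formula is that of Koenig and Yang \cite{KoY14}, which was applied to incomplete collections in \cite{HI21a}. Lemma \ref{lem:triangle} is close to Jin's reduction at a pre-simple minded collection \cite{Jin19}, and the term semibrick complex is taken from Hara and Wemyss \cite{HaW22}. Gluing a cubical cone to itself along isomorphisms of links resembles the mock reflection groups of Davis, Januszkiewicz and Scott \cite{DJS03}. The Helly property of intervals was used as a source of nonpositive curvature by Huang and Osajda \cite{HO21}.

\section{Background}\label{sec:background}

\subsection{Torsion Classes and Picture Spaces}
For a wide subcategory $W\subset\mods\Lambda$, let $\tors W$ be its lattice of torsion classes. An arrow $\T\to\T'$ of the Hasse quiver points to the smaller class, and is labeled by the unique brick in $\T\cap\T'^{\perp}$. An interval $[\T',\T]$ is called \emph{wide} if its \emph{heart} $\T\cap\T'^\perp$ is a wide subcategory.

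\begin{thm}\label{thm:known}\
\begin{enumerate}
\item \cite{DIJ19,Rin76,Jas15,DIRRT23} The number $b$ of bricks is finite. The map $\Sb\mapsto\Filt\Sb$ is a bijection from semibricks to wide subcategories. Each wide subcategory is equivalent to the module category of a $\tau$-tilting finite algebra.
\item \cite{Asa20} Let $W=\Filt\Sb$. For $\T\in\tors W$, let $\Z(\T)$ consist of the labels $S$ of the arrows starting at $\T$ and the shifts $N[1]$ of the labels of the arrows ending at $\T$. Then $\T\mapsto\Z(\T)$ is a bijection onto the 2-simple minded collections of $W$, with $\Z(W)=\Sb$ and $\Z(0)=\Sb[1]$.

An arrow labeled $S$ acts by left mutation. That is, $S$ is replaced by $S[1]$, and every other module by its universal extension by an object of $\Filt S$. For a member $N[1]$, the minimal left $(\Filt S)$-approximation $g$ of $N$ is mono or epi, and $N[1]$ is replaced by $\coker g$ or $(\ker g)[1]$ accordingly.
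\item \cite{AP22,DIRRT23} If an interval of $\tors W$ is wide with heart $W'$, then $-\cap W'$ is a label preserving isomorphism from it to $\tors W'$. For each $\T$ and each set $\X$ of labels of arrows starting at $\T$, there is exactly one wide interval with top $\T$ and heart $\Filt\X$. Every wide interval arises in this way.
\end{enumerate}
\end{thm}

We use Kaipel's description of the $\tau$-cluster morphism category \cite[Thm.~1.1 and Sec.~3]{Kai24}. By the same theorem, the category depends only on the abstract lattice $\tors\Lambda$.

\begin{define}\label{def:category}
The objects of $\W(\Lambda)$ are the wide subcategories of $\mods\Lambda$. A morphism $W\to W'$ is a wide interval $J\subset\tors W$ with heart $W'$. Its composite with a morphism $J'\subset\tors W'$ is the preimage of $J'$ under the isomorphism $J\cong\tors W'$.
\end{define}

The picture group is isomorphic to $\pi_1(\B\W(\Lambda),0)$ by \cite{HI21b}, and we identify the two. The generator $X_S$ of a brick $S$ is the loop formed by the two morphisms $\Filt S\to0$.

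\subsection{Cube Complexes}
Our cube complexes need not be locally finite or finite dimensional. A cube complex is \emph{nonpositively curved} if the link of every vertex is a flag simplicial complex. The \emph{combinatorial distance} $d$ between two vertices is the length of a shortest edge path. The following is standard; see \cite{Gro87,HW08}, and \cite[App.~B]{Lea13} for complexes without finiteness assumptions.

\begin{thm}\label{thm:gromov}
Let $C$ be a connected nonpositively curved cube complex.
\begin{enumerate}
\item The universal cover $\widetilde C$ is a CAT(0) cube complex, and is contractible.
\item Let $C'\subset C$ be a connected subcomplex whose vertex links are full subcomplexes of those of $C$. Then $\pi_1C'\to\pi_1C$ is injective. Each component of the preimage of $C'$ in $\widetilde C$ contains every shortest edge path between two of its vertices.
\end{enumerate}
\end{thm}

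\section{Mutation Classes of Semibrick Complexes}\label{sec:mutation}

We first enlarge the set of semibrick pairs so that mutation at a module is always defined.

\begin{define}
A \emph{brick complex} is an object $Z\in\D^{[-1,0]}$ such that $\End(Z)$ is a division ring and $\Hom^i(Z,Z)=0$ for $i<0$. It is \emph{positive} if it is a module, \emph{negative} if it lies in $(\mods\Lambda)[1]$, and \emph{inert} otherwise. Two brick complexes $Z_1,Z_2$ are \emph{compatible} if
\[\Hom^i(Z_1,Z_2)=0=\Hom^i(Z_2,Z_1)\qquad\text{for all }i\le0.\]
A \emph{semibrick complex} is a finite, possibly empty, set of pairwise compatible brick complexes.
\end{define}

The semibrick pairs of \cite{HI21a} are exactly the semibrick complexes with no inert member. The next lemma extends \cite[Lem.~2.1 and Prop.~2.5]{HI21a}, by the same kind of computation.

\begin{lem}\label{lem:mutation}
Let $S$ be a brick.
\begin{enumerate}
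\item If $Z$ is a brick complex compatible with $S$, then the functor $\Hom^1(Z,-)$ on $\Filt S$ is represented by an object $S_Z$ and a morphism $g:Z\to S_Z[1]$. We define $\mu_SZ$ by the triangle
\begin{equation}\label{eq:triangle}
S_Z\longrightarrow\mu_SZ\longrightarrow Z\xrightarrow{\ g\ }S_Z[1].
\end{equation}
\item The map $\mu_S$ is a bijection from the brick complexes compatible with $S$ to those compatible with $S[1]$. Two objects in its domain are compatible if and only if their images are.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The functor is left exact, because $\Hom(Z,-)$ vanishes on $\Filt S$. It takes finite dimensional values, and $\Filt S$ is the module category of a finite dimensional algebra by Theorem \ref{thm:known}(a). Such a functor is representable.

(b) Write $Z'=\mu_SZ\in\D^{[-1,0]}$ and let $X\in\Filt S$. The map $\Hom(S_Z,X)\to\Hom^1(Z,X)$ induced by $g$ is bijective by definition. The map $\Hom^1(S_Z,X)\to\Hom^2(Z,X)$ is injective. Indeed, if it kills an extension $X\hookrightarrow E\twoheadrightarrow S_Z$, then $g$ factors through $E[1]$, and the universal property of $g$ gives a section $S_Z\to E$. Applying $\Hom(-,X)$ and $\Hom(X,-)$ to \eqref{eq:triangle} therefore gives
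\begin{equation}\label{eq:vanishing}
\Hom^i(Z',X)=0\quad(i\le1),\qquad\qquad\Hom^i(X,Z')\cong\Hom^i(X,S_Z)\quad(i\le0).
\end{equation}
So $Z'$ satisfies the conditions for compatibility with $S[1]$. If $Z_1,Z_2$ are compatible with $S$ and $i\le0$, then the maps $Z_j'\to Z_j$ induce isomorphisms
\[\Hom^i(Z_1',Z_2')\cong\Hom^i(Z_1',Z_2)\cong\Hom^i(Z_1,Z_2).\]
The first comes from \eqref{eq:vanishing}, and the second from $\Hom^j(S_{Z_1},Z_2)=0$ for $j\le0$. For $Z_1=Z_2$ and $i=0$, this is an isomorphism of rings. Hence $Z'$ is a brick complex, and $\mu_S$ preserves and reflects compatibility.

Dually, if $Y$ is compatible with $S[1]$, then $\Hom(-,Y)$ on $\Filt S$ is represented by a morphism $S^Y\to Y$, whose cone is a brick complex compatible with $S$. By \eqref{eq:vanishing}, the representing morphism for $Y=Z'$ is $S_Z\to Z'$, whose cone is $Z$. This and its dual show that the two constructions are mutually inverse.
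\end{proof}

\begin{define}
Let $\Z$ be a semibrick complex and let $S\in\Z$ be positive. Put
\[\mu_S\Z=\{S[1]\}\cup\{\mu_SZ\mid S\ne Z\in\Z\},\]
and draw an arrow $\Z\to\mu_S\Z$ labeled $S$. The arrow comes with a bijection $\mu_S:\Z\to\mu_S\Z$, which sends $S$ to $S[1]$. A \emph{mutation class} is a connected component of the resulting quiver. We write $\Y\le\Z$ if there is a directed path from $\Z$ to $\Y$.
\end{define}

By Lemma \ref{lem:mutation}, the arrows starting at $\Z$ correspond to its positive members, and the arrows ending at $\Z$ to its negative members. A \emph{walk} is a path which may traverse arrows in either direction. If $\X\subset\Z$, then each walk from $\X$ to $\X'$ \emph{lifts} to a walk with the same labels from $\Z$ to some $\Z'\supset\X'$. The walk induces a bijection from the brick complexes compatible with every member of $\X$ to those compatible with every member of $\X'$. We call this bijection \emph{transport}. It preserves compatibility in both directions and sends $\Z\setminus\X$ to $\Z'\setminus\X'$.

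\begin{ex}\label{ex:complete}
Let $\Sb$ be a semibrick and $W=\Filt\Sb$. The mutation in Theorem \ref{thm:known}(b) involves only $\Hom$ and $\Ext^1$ in $W$, and agrees with $\mu_S$. So the mutation class of $\Sb$, as a labeled quiver, is the Hasse quiver of $\tors W$. Its source is $\Sb$, its sink is $\Sb[1]$, and no inert complex occurs in it. We call the classes of this form \emph{complete}. By \cite[Thm.~2.9]{HI21a}, their elements are the completable semibrick pairs.
\end{ex}

For a semibrick complex $\Z$, put
\[\UU(\Z)=\Filt\{Z[i]\mid Z\in\Z,\ i\ge0\},\qquad\VV(\Z)=\Filt\{Z[i]\mid Z\in\Z,\ i\le0\}.\]

\begin{lem}\label{lem:monotone}
If $\Y\le\Z$, then $\UU(\Y)\subset\UU(\Z)$ and $\VV(\Y)\supset\VV(\Z)$. If $\Y\le\mu_S\Z$, then $\Hom(\UU(\Y),S)=0$. In particular, the labels along a directed path are distinct, so every directed path has length at most $b$.
\end{lem}

\begin{proof}
For a single arrow, the two inclusions follow from \eqref{eq:triangle}. We have $\Hom(\UU(\mu_S\Z),S)=0$ by \eqref{eq:vanishing}, and $\UU(\Y)\subset\UU(\mu_S\Z)$ when $\Y\le\mu_S\Z$. Thus $S$ is not a member of any such $\Y$.
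\end{proof}

\begin{lem}\label{lem:triangle}
Let $Z'$ be the transport of $Z$ along a directed path from $\X$ to $\X'$. Then $\Hom(Z',\VV(\X'))=0$, and there is a triangle
\[M\longrightarrow Z'\longrightarrow Z\longrightarrow M[1]\]
in which $M$ is a module and $M[1]\in\VV(\X')$. Moreover, $Z'$ does not depend on the directed path.
\end{lem}

\begin{proof}
The vanishing holds because $Z'$ is compatible with each member of $\X'$. By the octahedral axiom, the triangles \eqref{eq:triangle} compose to a triangle as stated, with $M$ filtered by labels of the path. Each such label $S$ has $S[1]\in\VV(\X')$ by Lemma \ref{lem:monotone}.

Suppose $Z''\to Z$ comes from a second path. Since $\Hom(Z'',M)=0=\Hom(Z'',M[1])$, this morphism factors uniquely through $Z'\to Z$. The same holds with the roles exchanged, and with both paths equal. The two factorizations are therefore inverse isomorphisms.
\end{proof}

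We can now prove Theorem A.

\begin{thm}\label{thm:lattice}
Every mutation class is a finite lattice under $\le$.
\end{thm}

\begin{proof}
The relation $\le$ is a partial order by Lemma \ref{lem:monotone}. Let $S\ne S'$ be positive members of $\Z$. By Example \ref{ex:complete}, each of the two arrows starting at $\{S,S'\}$ extends to a directed path ending at $\{S[1],S'[1]\}$, with all labels in $\Filt\{S,S'\}$. By Lemma \ref{lem:triangle}, the lifts of these two paths to $\Z$ have the same endpoint, which we call $\Z_{S,S'}$.

Thus mutation is locally confluent, and it terminates by Lemma \ref{lem:monotone}. By Newman's lemma \cite{New42}, each class has a unique sink, which is its least element. Dually, it has a unique source, which is its greatest element. Finitely many arrows start at each vertex and directed paths have bounded length, so the class is finite.

Next we prove the following statement by induction on $\Z$, working upward from the sink.
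\begin{equation}\label{eq:star}
\text{If $\Y\le\Z$, $S\in\Z$ is positive, and $\Hom(\UU(\Y),S)=0$, then $\Y\le\mu_S\Z$.}
\end{equation}
We have $\Y\ne\Z$ because $S\in\UU(\Z)$. So $\Y\le\mu_{S'}\Z$ for some $S'$, and we may assume $S'\ne S$. Then $\Hom(\UU(\Y),S')=0$ by Lemma \ref{lem:monotone}, so $\Hom(\UU(\Y),-)$ vanishes on $\Filt\{S,S'\}$. Apply the induction hypothesis to the successive arrows of the lifted path from $\mu_{S'}\Z$ to $\Z_{S,S'}$. This gives $\Y\le\Z_{S,S'}\le\mu_S\Z$, proving \eqref{eq:star}.

Now let $\Y$ be any common lower bound of $\mu_S\Z$ and $\mu_{S'}\Z$. Again $\Hom(\UU(\Y),-)$ vanishes on $\Filt\{S,S'\}$, so repeated use of \eqref{eq:star} gives $\Y\le\Z_{S,S'}$. Hence $\Z_{S,S'}$ is the meet of $\mu_S\Z$ and $\mu_{S'}\Z$. A finite bounded poset is a lattice if any two elements covered by a common element have a meet, by the dual of \cite[Lem.~2.1]{BEZ90}. Every cover relation is an arrow, so this applies.
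\end{proof}

\begin{cor}\label{cor:transport}\
\begin{enumerate}
\item Transport along a walk depends only on the endpoints of the walk.
\item Distinct subsets of a semibrick complex lie in distinct mutation classes.
\item If $\Z$ lies in a complete class, then so does every subset of $\Z$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Let $t_\X$ be transport along a directed path from $\X$ to the sink of its class. It is well defined by Lemma \ref{lem:triangle}. Transport along an arrow from $\X$ to $\X'$ is $t_{\X'}^{-1}t_\X$, and the same formula follows for every walk.

(b) Suppose $\X,\X'\subset\Z$ lie in one class, with sink $\X^\bot$, and suppose $Z\in\X'\setminus\X$. Transport $Z$ from $\X$ to $\X^\bot$, obtaining a triangle $M\to Z'\to Z\to M[1]$ as in Lemma \ref{lem:triangle}. We have $M\in\VV(\X^\bot)$ and $Z\in\VV(\X')\subset\VV(\X^\bot)$. So $Z'\in\VV(\X^\bot)$, which contradicts $\Hom(Z',\VV(\X^\bot))=0$.

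(c) Lifting walks shows that no inert complex occurs in the class of a subset of $\Z$. The source of that class has no negative member either, so it is a semibrick.
\end{proof}

\subsection{Faces of a Mutation Class}
For $\X\subset\Z$, let $[\X,\Z]$ be the set of all pairs $(\X',\Z')$ obtained by lifting to $\Z$ a walk from $\X$ to $\X'$. These sets partition the set of all such pairs. For $\varphi=[\X,\Z]$, let $|\varphi|$ be the set of second coordinates, which is a subset of the class of $\Z$. By Corollary \ref{cor:transport}(a) and (b), the two projections are bijections
\begin{equation}\label{eq:projections}
(\text{class of }\X)\ \longleftarrow\ \varphi\ \longrightarrow\ |\varphi|.
\end{equation}

\begin{prop}\label{prop:interval}
The set $|\varphi|$ is an interval. If $(\X,\Z)\in\varphi$ and $\Z\to\mu_S\Z$ is an arrow with $\mu_S\Z\in|\varphi|$, then $S\in\X$.
\end{prop}

\begin{proof}
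Let $\Z^\top,\Z^\bot\in|\varphi|$ correspond to the source and the sink of the class of $\X$. Lifting directed paths shows that $|\varphi|$ lies in the interval between them.

Let $(\X,\Z)\in\varphi$ and let $S\in\Z\setminus\X$ be positive. By Lemma \ref{lem:triangle}, the transport $S'\in\Z^\bot$ of $S$ lies in a triangle $M\to S'\to S\to M[1]$ with $M$ a module. The map $S'\to S$ is nonzero, since the module $S$ is not a summand of $M[1]$. Hence $\Z^\bot\not\le\mu_S\Z$ by Lemma \ref{lem:monotone}. This proves the second statement. It also shows that a directed path which starts at $\Z^\top$ and stays above $\Z^\bot$ is a lift, so $|\varphi|$ is the whole interval.
\end{proof}

\section{A Nonpositively Curved Completion of the Picture Space}\label{sec:cubes}

This section constructs the cube complex and proves Theorem \ref{main:B}. Call a set $V$ of brick complexes \emph{closed} if it contains $S$ and $S[1]$ for every brick $S$, and is stable under all of the partially defined maps $\mu_S^{\pm1}$. The set $V_{\max}$ of all brick complexes is closed, and there is a smallest closed set $V_{\min}$. Fix any closed set $V$. In this section, all semibrick complexes are subsets of $V$; this condition is preserved by mutation.

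\begin{define}\label{def:complex}
For a semibrick complex $\Z$, let $I^\Z$ be the cube of functions $x:V\to[0,1]$ which vanish outside $\Z$. Form the union of these cubes. For each arrow $\Z\to\mu_S\Z$, identify the face $x(S)=1$ of $I^\Z$ with the face $x(S[1])=1$ of $I^{\mu_S\Z}$, matching coordinates by the bijection $\mu_S$. We denote the quotient by $\CC(V)$.
\end{define}

A pair $\X\subset\Z$ names the face of $I^\Z$ on which $x=1$ throughout $\X$. Its free coordinates are indexed by $\Z\setminus\X$. Two such faces are identified exactly when their pairs lie in the same set $[\X,\Z]$, and then in only one way, by Corollary \ref{cor:transport}(a). By Corollary \ref{cor:transport}(b), no two faces of one cube are identified.

So $\CC(V)$ is a connected cube complex with embedded cubes, indexed by the sets $[\X,\Z]$. Its vertices are the mutation classes, and the vertices of the cube $[\X,\Z]$ are the classes of the sets $\Y$ with $\X\subset\Y\subset\Z$. We take the class of $\emptyset$ as the base vertex.

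For a class $c$, let $\Delta(c)$ be the part of the link of $c$ coming from the cubes $[\X,\Y]$ with $\Y\in c$. Such a cube contributes a simplex with vertices $[\Y\setminus\{Y\},\Y]$ for $Y\in\Y\setminus\X$. These vertices are distinct by \eqref{eq:projections}.

\begin{lem}\label{lem:flag}
The complex $\Delta(c)$ is a flag simplicial complex.
\end{lem}

\begin{proof}
Let $\varepsilon_1,\dots,\varepsilon_k$ be distinct, pairwise adjacent vertices. We show that they are the vertex set of exactly one simplex.

By Proposition \ref{prop:interval}, each $|\varepsilon_i|$ is an interval $[p_i,q_i]$ of the lattice $c$. If $\varepsilon_i$ and $\varepsilon_j$ are the ends of an edge $[\X,\Y]$, then $\Y$ lies in both intervals. So $p_i\le q_j$ for all $i,j$, and therefore
\[J=\bigcap_i|\varepsilon_i|=\Bigl[\bigvee_ip_i,\ \bigwedge_iq_i\Bigr]\]
is a nonempty interval. For $\Y\in J$, let $Y_i$ be the unique member of $\Y$ such that $(\Y\setminus\{Y_i\},\Y)\in\varepsilon_i$. Put
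\[\sigma(\Y)=[\Y\setminus\{Y_1,\dots,Y_k\},\Y].\]
This simplex has vertices $\varepsilon_1,\dots,\varepsilon_k$, and every simplex with these vertices has this form.

Let $\Y\to\mu_S\Y$ be an arrow in $J$. By Proposition \ref{prop:interval}, $S$ differs from every $Y_i$. So the member of $\mu_S\Y$ attached to $\varepsilon_i$ is $\mu_SY_i$, and $\sigma(\mu_S\Y)=\sigma(\Y)$. The interval $J$ is connected by its arrows, so $\sigma$ is constant.
\end{proof}

\begin{thm}\label{thm:npc}
The cube complex $\CC(V)$ is nonpositively curved.
\end{thm}

\begin{proof}
Let $c$ be a class with sink $\Y^\bot$. Let $L(c)$ be the simplicial complex of pairwise compatible sets of elements of $V$ which are compatible with every member of $\Y^\bot$. It is flag by definition.

A cube containing the vertex $c$ has the form $[\X,\Z]$ with $\X\subset\Y\subset\Z$ and $\Y\in c$. It determines the simplex $[\X,\Y]$ of $\Delta(c)$. It also determines a simplex of $L(c)$, namely the transport of $\Z\setminus\Y$ to $\Y^\bot$. Either simplex may be empty. By Corollary \ref{cor:transport}(a), this is a well defined bijection from the cubes containing $c$ to the pairs of simplices. Its inverse transports the second simplex back to $\Y$.

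The faces of the cube which contain $c$ are obtained by enlarging $\X$ inside $\Y$ and by deleting members of $\Z\setminus\Y$. They correspond to pairs of faces of the two simplices. Hence the link of $c$ is the join $\Delta(c)*L(c)$, which is flag by Lemma \ref{lem:flag}.
\end{proof}

\begin{ex}
Let $\Lambda$ have arrows $1\to2\to3$ and $4\to2$, with the path $4\to2\to3$ equal to zero. We write uniserial modules by their composition factors, starting from the top. In the proof of \cite[Thm.~4.1]{HI21a}, it is shown that $\Z=\{1,\ 42,\ 123[1]\}$ is not completable, although each of its two element subsets is. So the picture space contains three squares forming the corner of a missing cube. In $\CC(V)$, this corner is filled by $I^\Z$.

Mutating $\Z$ at $1$ gives $\{1[1],\ 42,\ 23[1]\}$. Mutating next at $42$ produces the inert complex $\cone(23\to42)$, with cohomology $3$ in degree $-1$ and $4$ in degree $0$. This complex gives a new edge at the base vertex.
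\end{ex}

\subsection{Comparison with the Picture Space}
Let $\CC_0\subset\CC(V)$ be the union of the cubes $[\X,\Z]$ for which the class of $\Z$ is complete. It is a subcomplex by Corollary \ref{cor:transport}(c).

\begin{prop}\label{prop:picture}
The complex $\CC_0$ is homeomorphic to $\B\W(\Lambda)$. The generator $X_S$ corresponds to the loop formed by the two edges $I^{\{S\}}$ and $I^{\{S[1]\}}$.
\end{prop}

\begin{proof}
By Example \ref{ex:complete}, complete classes correspond to wide subcategories $W$, and we identify the class of $W$ with $\tors W$. Let $\varphi=[\X,\Z]$ with $\Z\in\tors W$, and choose the representative for which $\X$ is a source. Then $\X$ is a set of labels of arrows starting at $\Z$. Let $W'=\Filt\X$.

By Theorem \ref{thm:known}(c), the wide interval with top $\Z$ and heart $W'$ has the same labeled Hasse quiver as the class of $\X$. An arrow is determined by its source and its label. So this interval is $|\varphi|$, and the isomorphism $|\varphi|\cong\tors W'$ is the one given by \eqref{eq:projections}. It follows that $\varphi\mapsto|\varphi|$ is a bijection from the cubes of $\CC_0$ to the morphisms of $\W(\Lambda)$. By Definition \ref{def:category}, the composite of $[\Y,\Z]$ and $[\X,\Y]$ is $[\X,\Z]$.

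Triangulate each cube $I^\Z$ as the order complex of the poset of subsets of $\Z$. The $k$-simplices of $\CC_0$ are then the chains $\Z_0\supsetneq\dots\supsetneq\Z_k$, up to simultaneous mutation at members of $\Z_k$. Such a chain gives $k$ composable nonidentity morphisms $[\Z_j,\Z_{j-1}]$. Conversely, given $k$ such morphisms, any choice of $\Z_k$ in the last class determines $\Z_{k-1},\dots,\Z_0$ by \eqref{eq:projections}, and two choices differ by simultaneous mutation. This bijection respects faces, so it identifies $\CC_0$ with the realization of the nerve. The two edges in the statement are the two morphisms $\Filt S\to0$.
\end{proof}

\begin{lem}\label{lem:contractible}
If the class $c$ is not complete, then $\Delta(c)$ is contractible.
\end{lem}

\begin{proof}
We use a shelling by a linear extension, as in \cite{DIJ19}. List the elements of $c$ as $\Y_1,\dots,\Y_m$, with larger elements first. They are nonempty, and the maximal simplices of $\Delta(c)$ are $\sigma_j=[\emptyset,\Y_j]$.

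A face $\varphi=[\X,\Y_j]$ of $\sigma_j$ lies in $\sigma_i$ if and only if $\Y_i\in|\varphi|$. So it lies in an earlier simplex if and only if $\Y_j$ is not the top of $|\varphi|$, that is, if and only if $\X$ has a negative member. Thus $\sigma_j$ meets $\sigma_1\cup\dots\cup\sigma_{j-1}$ in the union of its facets opposite the negative members of $\Y_j$.

For $j>1$, at least one member of $\Y_j$ is negative. Not all members are negative, since otherwise $\Y_j=\Sb[1]$ for a semibrick $\Sb$ and $c$ would be complete. A union of some but not all of the facets of a simplex is contractible. Hence attaching $\sigma_j$ does not change the homotopy type.
\end{proof}

\begin{thm}\label{thm:retract}
The picture space $\CC_0\cong\B\W(\Lambda)$ is a deformation retract of $\CC(V)$.
\end{thm}

\begin{proof}
For $r\ge1$, let $\CC_r$ be the union of $\CC_0$ and the cubes $[\X,\Z]$ such that $\Z$ has at most $r$ members. Let $c$ be a class which is not complete and whose elements have $r$ members. Let $P(c)$ be the disjoint union of the cubes $I^\Y$ for $\Y\in c$, glued along the arrows of $c$ only.

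The space $P(c)$ is the cubical cone on $\Delta(c)$. Its apex is the point $(1,\dots,1)$. Its base consists of the points with some coordinate equal to zero, and is homeomorphic to $\Delta(c)$. The natural map $P(c)\to\CC_r$ sends the base into $\CC_{r-1}$. It sends the remaining points bijectively onto the union of the open cubes $[\X,\Y]$ with $\Y\in c$.

So $\CC_r$ is obtained from $\CC_{r-1}$ by attaching the cones $P(c)$ along their bases. By Lemma \ref{lem:contractible}, each cone deformation retracts onto its base. Hence each inclusion $\CC_{r-1}\subset\CC_r$ is a homotopy equivalence. A compact subset of $\CC(V)$ lies in some $\CC_r$, so $\CC_0\subset\CC(V)$ is a weak equivalence, and Whitehead's theorem finishes the proof.
\end{proof}

\subsection{Properness of the Action}
By Theorems \ref{thm:npc} and \ref{thm:retract}, the group $G(\Lambda)$ acts freely on the CAT(0) cube complex $\widetilde{\CC}(V)$. We have not shown that this complex is locally finite, so properness needs an argument. Let $o$ be a lift of the base vertex, and let $|g|$ be the word length of $g$ in the generators $X_S$. Recall that $b$ is the number of bricks.

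\begin{thm}\label{thm:proper}
For every $g\in G(\Lambda)$, we have $\frac1{2b}|g|\le d(o,go)\le2|g|$.
\end{thm}

\begin{proof}
The upper bound holds because $X_S$ is a loop of length two.

Let $v$ be a vertex of $\widetilde{\CC}(V)$ lying over a class $c$. For $\Y\in c$, the cube $I^\Y$ has a unique lift containing $v$. Its corner opposite $v$ is $g_\Y o$ for a unique $g_\Y\in G(\Lambda)$. Put $O(v)=\{g_\Y\mid\Y\in c\}$.

For an arrow $\Y\to\Y'$ labeled $S$, the two lifted cubes share the face along which they were glued. This face contains the common endpoint of the lifted edges $I^{\{S\}}$ and $I^{\{S[1]\}}$, so $g_{\Y'}=g_\Y X_S$. Every element of $c$ is reached from the source by at most $b$ arrows. Hence $O(v)$ has diameter at most $2b$ in the word metric.

Suppose $v$ and $v'$ are joined by an edge lying over $[\Y\setminus\{Y\},\Y]$, with $v$ over the class of $\Y$. The lift of $I^\Y$ at $v$ contains the lift of $I^{\Y\setminus\{Y\}}$ at $v'$, so $O(v)\cap O(v')\ne\emptyset$. Finally, $O(go)=\{g\}$. Following a shortest edge path from $o$ to $go$ gives $|g|\le2b\cdot d(o,go)$.
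\end{proof}

\section{Cocompactness}\label{sec:finite}

The complex $\CC(V)$ is finite exactly when $V$ is finite. We study this condition by placing brick complexes in tilted hearts. For $\T\in\tors\Lambda$, the category
\[\HH_\T=\{Z\in\D^{[-1,0]}\mid H^0Z\in\T,\ H^{-1}Z\in\T^\perp\}\]
is the heart of a bounded $t$-structure on $\D$ \cite{HRS96}. When $\D=\D^b(\mods\Lambda)$, the torsion classes correspond to the basic 2-term silting complexes $T$ \cite{AIR14,DIJ19}, and $\Hom(T,-)$ is an equivalence $\HH_\T\simeq\mods\End(T)$ \cite{KoY14}.

\begin{lem}\label{lem:heart}
An object $Z\in\D^{[-1,0]}$ lies in some $\HH_\T$ if and only if $\Hom^{-1}(Z,Z)=0$.
\end{lem}

\begin{proof}
We have $\Hom^{-1}(Z,Z)\cong\Hom(H^0Z,H^{-1}Z)$. This vanishes if $Z\in\HH_\T$. Conversely, if it vanishes, take $\T$ to be the smallest torsion class containing $H^0Z$.
\end{proof}

\begin{prop}\label{prop:finite}
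The complex $\CC(V_{\max})$ is finite if and only if every $\HH_\T$ has finitely many bricks. For $\D=\D^b(\mods\Lambda)$, this holds if and only if $\End(T)$ is $\tau$-tilting finite for every 2-term silting complex $T$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:heart}, the brick complexes are exactly the bricks of the finitely many hearts $\HH_\T$. An algebra is $\tau$-tilting finite if and only if it has finitely many bricks \cite{DIJ19}.
\end{proof}

This criterion does not cover gentle algebras, since a representation finite gentle algebra can be tilted from a quiver of type $\widetilde A$. For these we use the smaller set $V_{\min}$.

\begin{thm}\label{thm:tame}
Let $K$ be algebraically closed, let $\Lambda$ be representation finite, and let $\D=\D^b(\mods\Lambda)$. Suppose that there is no 2-term silting complex $T$ with $\End(T)$ wild. Then $\CC(V_{\min})$ is finite.
\end{thm}

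\begin{proof}
Call the passage between $Z$ and $\mu_SZ$, in either direction, an \emph{$S$-move}. Then $V_{\min}$ consists of the objects reached by moves from bricks and shifted bricks. In this proof, \emph{bounded} means bounded by a constant depending only on $\Lambda$.

\emph{Claim 1: The modules $S_Z$ have bounded dimension.} Let $Z$ be compatible with $S$. By Lemma \ref{lem:heart} applied to $Z\oplus S$, these objects are Hom-orthogonal bricks in some $\HH_\T\simeq\mods\End(T)$. If $\hom^1(Z,S)\ge3$, then extensions of sums of copies of $Z$ by sums of copies of $S$ give a full exact embedding of the representations of the 3-Kronecker quiver (see \cite{Rin76}). This would make $\End(T)$ wild. So $\hom(S_Z,S)=\hom^1(Z,S)\le2$. Thus $S_Z$ is a quotient of two copies of the indecomposable projective object of $\Filt S$, proving the claim.

A \emph{comparison} between $Z$ and $Z'$ is a pair of morphisms $N\to Z$ and $M\to Z'$ with isomorphic cones, where $M$ and $N$ are modules. Let $\delta(Z,Z')$ be the least value of $\dim M+\dim N$ over all comparisons. The triangle \eqref{eq:triangle} gives a comparison, so $\delta$ is bounded for a single move by Claim 1.

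Comparisons can be composed. Suppose we are given one comparison $N_1\to Z$, $M_1\to Z'$ and another $N_2\to Z'$, $M_2\to Z''$. Let $Y=\cone(M_1\oplus N_2\to Z')$. By the octahedral axiom, the composite
\[Z\longrightarrow\cone(N_1\to Z)\cong\cone(M_1\to Z')\longrightarrow Y\]
has as its fiber an extension of $N_2$ by $N_1$. Likewise, there is a morphism $Z''\to Y$ whose fiber is an extension of $M_1$ by $M_2$. Hence $\delta$ satisfies the triangle inequality. Moreover, if $Z$ and $Z'$ are joined by moves using only bricks from a set $B$, then they have a comparison with $M,N\in\Filt B$.

\emph{Claim 2: If $Z$ and $Z'$ are joined by moves, then $\delta(Z,Z')$ is bounded.} We use induction on the size of the set $B$ of bricks which occur in the sequence of moves. This size is at most $b$, and the case $B=\emptyset$ is trivial.

Let $S\in B$. The induction hypothesis applies to the part of the sequence before the first $S$-move, and one end of that move is compatible with $S$. So $Z$ is at bounded distance from an object compatible with $S$. The long exact sequences of a comparison then show that $\hom^i(S,Z)$ is bounded for $i\in\{-1,0\}$. The same holds for $Z'$, using the last $S$-move.

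Since $\Lambda$ is representation finite, only finitely many indecomposable modules $X$ occur as summands of objects of $\Filt B$. Fix one such object for each $X$. Its filtration shows that $\hom^i(X,Z)$ and $\hom^i(X,Z')$ are bounded for $i\in\{-1,0\}$.

Take a comparison $N\to Z$, $M\to Z'$ with $M,N\in\Filt B$. If $X$ occurs in $N$ more than $\hom(X,Z)$ times, then after a change of basis one copy of $X$ maps to zero. So $N=N_0\oplus N_1$, where $N_0$ has bounded dimension and $N_1\to Z$ is zero. Decompose $M=M_0\oplus M_1$ in the same way. Then
\[\cone(N_0\to Z)\oplus N_1[1]\cong\cone(M_0\to Z')\oplus M_1[1].\]
By the Krull--Schmidt property, we may delete the common summands of $M_1$ and $N_1$ and still have a comparison. After this, $M_1[1]$ is a summand of $\cone(N_0\to Z)$. So the multiplicity of $X$ in $M_1$ is at most
\[\hom^{-1}(X,\cone(N_0\to Z))\le\hom^{-1}(X,Z)+\hom(X,N_0),\]
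which is bounded. The same argument bounds $N_1$, proving the claim.

By Claim 2, the objects of $V_{\min}$ have cohomology of bounded dimension. It remains to rule out infinite families of bounded size.

\emph{Claim 3: If $Z'=\mu_SZ$ and $S_Z\ne0$, then $Z'$ lies in a heart $\HH_\T$ in which $\tau Z'\not\cong Z'$.} Let $Q=H^0Z'$, and let $\T$ be the smallest torsion class containing $Q$ and $S$. Since $Z'$ is a brick complex compatible with $S[1]$, we have
\[\Hom(Q\oplus S,H^{-1}Z')=0\qquad\text{and}\qquad\Hom(Q,S)=0.\]
In particular, both $Z'$ and $S$ lie in $\HH_\T$.

We check that $S$ is simple in $\HH_\T$. A nonzero subobject is given by a nonzero map of modules $f:Y\to S$ with $Y\in\T$ and $\ker f\in\T^\perp$. Choose a filtration $(Y_j)$ of $Y$ whose factors are quotients of $Q$ or of $S$, and let $j$ be least with $f(Y_j)\ne0$. As $\Hom(Q,S)=0$, the factor $Y_j/Y_{j-1}$ is a quotient of $S$. As $S$ is a brick, $f$ maps this factor isomorphically onto $S$. So $f$ is onto and $\ker f$ is an extension of $Y/Y_j$ by $Y_{j-1}$. Then $\ker f\in\T\cap\T^\perp=0$, and $f$ is an isomorphism.

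Now suppose $\tau Z'\cong Z'$ in $\HH_\T$. By \eqref{eq:vanishing}, we have $\Hom(S,Z')\ne0$ and $\Ext^1(Z',S)=0$. By the Auslander--Reiten formula, a nonzero map $S\to\tau Z'$ factors through an injective, and hence through the injective hull of $S$. Since $S$ is simple, this hull embeds in $\tau Z'$. This is impossible, because $\tau Z'$ has no injective summand. The claim follows.

By a theorem of Crawley-Boevey \cite[Thm.~D]{CB88}, over an algebra which is not wild, all but finitely many indecomposable modules $U$ of each dimension satisfy $\tau U\cong U$. There are finitely many hearts $\HH_\T$, and the modules $\Hom(T,Z')$ with $Z'\in V_{\min}$ have bounded dimension. So only finitely many $Z'\in V_{\min}$ arise as in Claim 3. Each move is determined by $Z'$ and $S$, so there are finitely many moves in $V_{\min}$ which change the object. Every element of $V_{\min}$ is a brick, a shifted brick, or an end of such a move. Therefore $V_{\min}$ is finite.
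\end{proof}

\begin{cor}\label{cor:families}
In each of the following cases, $\B\W(\Lambda)$ is a deformation retract of a finite nonpositively curved cube complex.
\begin{enumerate}
\item The algebra $\Lambda$ is silting-discrete.
\item The algebra $\Lambda$ is gentle and $\tau$-tilting finite. Loops and 2-cycles are allowed.
\item The field $K$ is algebraically closed, and $\Lambda$ is a preprojective or cluster-tilted algebra of Dynkin type.
\end{enumerate}
In particular, $G(\Lambda)$ acts freely and cocompactly on a locally finite CAT(0) cube complex.
\end{cor}

\begin{proof}
(a) For each silting complex $T$, there are finitely many silting complexes between $T[1]$ and $T$ \cite{Aih13}. They correspond to the support $\tau$-tilting $\End(T)$-modules \cite{IJY14}. So Proposition \ref{prop:finite} applies.

(b) The algebra $\Lambda$ is representation finite \cite{Pla19}. Its indecomposables are string modules, and the dimensions of the Hom spaces between them do not depend on $K$ \cite{BR87,CB89}. Hence neither $\tors\Lambda$ nor $\W(\Lambda)$ depends on $K$, and we may assume that $K$ is algebraically closed. By Schr\"oer and Zimmermann \cite[Cor.~1.2]{SZ03}, the algebra $\End(T)$ is gentle whenever $\Hom^1(T,T)=0$. Gentle algebras are not wild \cite{BR87}, so Theorem \ref{thm:tame} applies.

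(c) Let $\D$ be the finite dimensional derived category of the 2-Calabi--Yau completion of the Dynkin quiver in the first case, and of the Ginzburg dg algebra of the quiver with potential of $\Lambda$ in the second \cite{Kel11,KeY11,BIRS11}. It is Hom-finite and has a bounded $t$-structure with heart $\mods\Lambda$. Following a directed path in the Hasse quiver of $\tors\Lambda$, each $\HH_\T$ is obtained from $\mods\Lambda$ by finitely many tilts at simple objects.

In the preprojective case the simple objects are spherical, and such a tilt is the image of the previous heart under an inverse spherical twist \cite{ST01}. So $\HH_\T\simeq\mods\Lambda$. In the cluster-tilted case, such a tilt is the module category of the Jacobian algebra of the mutated quiver with potential \cite{KeY11}. This algebra is again cluster-tilted of the same Dynkin type \cite{BIRS11}, and so it is representation finite \cite{BMR07}. In both cases Proposition \ref{prop:finite} applies.
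\end{proof}

\section{Application: The Haagerup Property and Wide Subgroups}\label{sec:application}

We return to an arbitrary $\tau$-tilting finite algebra $\Lambda$.

\begin{cor}\label{cor:haagerup}\
\begin{enumerate}
\item The space $\B\W(\Lambda)$ is a $K(G(\Lambda),1)$, and $G(\Lambda)$ is torsion-free.
\item The group $G(\Lambda)$ has the Haagerup property. Hence it satisfies the Baum--Connes conjecture with coefficients, and none of its nontrivial subgroups has Kazhdan's property (T).
\end{enumerate}
\end{cor}

\begin{proof}
(a) The complex $\CC(V)$ is aspherical by Theorems \ref{thm:gromov} and \ref{thm:npc}. By Theorem \ref{thm:retract}, it is homotopy equivalent to the finite complex $\B\W(\Lambda)$.

(b) The combinatorial distance in a CAT(0) cube complex counts separating hyperplanes, so $g\mapsto d(o,go)$ is conditionally negative definite \cite{NR97}. This function is proper by Theorem \ref{thm:proper}, which gives the Haagerup property. The Baum--Connes conjecture follows by \cite{HK01}. A subgroup with property (T) is finite \cite{CCJJV01}, and so it is trivial by (a).
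\end{proof}

For a wide subcategory $W\simeq\mods\Gamma$, write $G(W)=G(\Gamma)$. Its generators are indexed by the bricks in $W$.

\begin{thm}\label{thm:wide}
For each wide subcategory $W$, the assignment $X_S\mapsto X_S$ embeds $G(W)$ as an undistorted subgroup of $G(\Lambda)$. For any two wide subcategories, $G(W)\cap G(W')=G(W\cap W')$.
\end{thm}

\begin{proof}
Let $\D_W\subset\D$ consist of the objects whose cohomology lies in $W$. It is a triangulated subcategory with a bounded $t$-structure whose heart is $W$. If one element of a mutation class is contained in $\D_W$, then all of its elements are. So the cubes $[\X,\Z]$ with $\Z\subset\D_W$ form a subcomplex $\CC_W\subset\CC(V_{\max})$, and this is the complex of Definition \ref{def:complex} for the category $\D_W$. By Theorem \ref{thm:retract}, its fundamental group is $G(W)$.

The link of a vertex $c$ in $\CC_W$ is the join of $\Delta(c)$ with the full subcomplex of $L(c)$ on the objects of $\D_W$. This is a full subcomplex of $\Delta(c)*L(c)$. By Theorem \ref{thm:gromov}(b), the map $G(W)\to G(\Lambda)$ is injective, and the universal cover of $\CC_W$ embeds isometrically for the combinatorial metric. Applying Theorem \ref{thm:proper} to both groups shows that $G(W)$ is undistorted.

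Finally, let $g\in G(W)\cap G(W')$. By Theorem \ref{thm:gromov}(b), a shortest edge path from $o$ to $go$ lies over both $\CC_W$ and $\CC_{W'}$. So it projects to a loop in $\CC_W\cap\CC_{W'}=\CC_{W\cap W'}$, and $g\in G(W\cap W')$. The reverse inclusion is clear.
\end{proof}

\section*{Future Work}

Theorem \ref{main:B} holds for every $\tau$-tilting finite algebra, while cocompactness is proved only in the cases listed in Theorem \ref{main:C}. Each mutation class is finite, but a single brick complex can be moved through many different classes, and in general we have no bound on how large it can become.

\begin{ques}
Is $V_{\min}$ finite for every $\tau$-tilting finite algebra? If not, is $G(\Lambda)$ nevertheless always a CAT(0) group?
\end{ques}

It is also natural to ask whether the theory of special cube complexes \cite{HW08} applies. A positive answer to the next question would show that the groups in Theorem \ref{main:C} are linear over $\mathbb{Z}$.

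\begin{ques}
When $\CC(V)$ is finite, does it have a finite cover which is special?
\end{ques}

\end{document}
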